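\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem*{question*}{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
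\newcommand{\g}{\mathfrak g}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\Mil}{\Sigma_{\mathrm{Mil}}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\sign}{sign}

\title[Semifree symmetries of exotic spheres]{Semifree symmetries of exotic spheres: a sharp criterion via Mahowald invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a homotopy sphere has a smooth semifree $U(1)$- or $Sp(1)$-action whose fixed set is a given homotopy sphere of dimension $k\ge5$. The answer is complete, in every codimension, if the two spheres have even dimension or odd order. It consists of a relation between complex or quaternionic Mahowald invariants, a desuspension condition, and an explicit signature condition. At a prime $p$, the desuspension condition is automatic until $k$ reaches about $p-1$ times the codimension, and this bound is sharp for every odd $p$. We thus obtain a converse to a theorem of Botvinnik and Quigley, remove its undetermined summand away from $2$, and show that it requires a restriction on the dimensions.
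\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\K$ be $\C$ or $\HH$, let $d=\dim_\R\K$, and let $G$ be the group of unit scalars, so that $G=U(1)$ or $Sp(1)$. The action of $G$ on the unit sphere of $\R^{k+1}\oplus\K^n$ is \emph{semifree}: it is free outside its fixed set $S^k$. Exotic spheres have no such linear description, and it is still unknown whether each of them has a circle action of any kind \cite{Sch85,KQW26}. We study a more precise question, which goes back to Browder \cite{Bro68}.

\begin{question*}
Let $\Sigma_0$ and $\Sigma$ be homotopy spheres of dimensions $k$ and $m=k+dn$. Does $\Sigma$ have a smooth semifree $G$-action with fixed set $\Sigma_0$?
\end{question*}

We assume throughout that $k\ge5$ and $n\ge1$, and we write $\cA_{k,n}\subseteq\Theta_k\times\Theta_m$ for the set of pairs $(\Sigma_0,\Sigma)$ for which the answer is yes. Connected sum at fixed points makes it a subgroup.

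Following Stolz's work on involutions \cite{Sto88}, Botvinnik and Quigley approached this question through the $\K$-Mahowald invariant $M_\K$. Let $\alpha\in\pi_k^s$ and $\beta\in\pi_m^s$ be represented by framings of $\Sigma_0$ and $\Sigma$. Suppose either that $\beta\in M_\K(\alpha)$, or that $\beta=0$ and the Mahowald filtration of $\alpha$ exceeds $dn$. Their main theorem \cite[Thm.~B]{BQ23} asserts that $\Sigma\#\Sigma'$ has a smooth $G$-action with fixed set $\Sigma_0$, for some unspecified $\Sigma'\in bP_{m+1}$.

We turn this sufficient condition into a necessary and sufficient one. Doing so reveals a missing hypothesis: as stated, the theorem has counterexamples for every $n$. We state the homotopy theory in \S\ref{ss:homotopy} and the geometric results in \S\ref{ss:geometry}.

\subsection{Homotopy theory}\label{ss:homotopy}

Write $P^n=\K P^n$, and let $c\colon P^n\to S^{dn}$ be the collapse onto the top cell. Let $\cE_n$ be the space of $G$-maps from the unit sphere $S(\K^n)$ to itself, and let $\cU_n\subset\cE_n$ be the group of linear isometries. Let $\cE$ and $\cU$ be their colimits over $n$. The Borel construction gives a homomorphism $N\colon\pi_k\cE\to\pi^{-k}(P^n)$ to stable cohomotopy. We will see that the hypothesis of Botvinnik and Quigley implies an equation
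\begin{equation}\label{eq:pair}
\alpha+N\omega=c^*\beta\quad\text{in }\pi^{-k}(P^n),\qquad\text{for some }\omega\in\pi_k\cE .
\end{equation}
Here $\alpha$ is pulled back from a point.

\begin{definition}\label{def:pair}
An element of $\coker J_k\times\coker J_m$ is a \emph{Mahowald pair} if it has representatives satisfying \eqref{eq:pair}. It is a \emph{weak Mahowald pair} if \eqref{eq:pair} holds modulo the image of $J\colon KO^{-k-1}(P^n)\to\pi^{-k}(P^n)$. A pair of either kind \emph{desuspends} if $\omega$ can be chosen so that its image in $\pi_k(\cE,\cU)$ comes from $\pi_k(\cE_n,\cU_n)$.
\end{definition}

\begin{thmx}\label{thm:A}
\leavevmode
\begin{enumerate}
\item A weak Mahowald pair is a Mahowald pair if it has odd order, or if $\K=\C$ and $k$ is even. In these cases it desuspends in one sense if and only if it does in the other.
\item A Mahowald pair, or a weak one, desuspends if every prime $p$ dividing its order satisfies
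\begin{equation}\label{eq:range}
k\le (p-1)dn+d-3 .
\end{equation}
\end{enumerate}
\end{thmx}

\subsection{Geometry}\label{ss:geometry}

Let $\cP\colon\Theta_j\to\coker J_j$ be the Pontryagin--Thom invariant, whose kernel is $bP_{j+1}$ \cite{KM63}. On elements of odd order it has a canonical splitting $\alpha\mapsto\Sigma_\alpha$, due to Brumfiel, which we recall in \S\ref{ss:odd}.

Let $\Mil^j$ be the Milnor generator of $bP_{j+1}$ if $j\equiv3\pmod4$, and the standard sphere otherwise. For $\zeta\in\widetilde{KO}(S^{k+1}\wedge P^n_+)$ and $j\le n$, put
\[
s_j(\zeta)=\tfrac18\big\langle L(\zeta)L(P^j),[S^{k+1}\times P^j]\big\rangle ,
\]
where $L$ is the Hirzebruch class. Define $\cB_{k,n}\subseteq bP_{k+1}\times bP_{m+1}$ to be the group of pairs
\begin{equation}\label{eq:B}
\Big(f\,\Mil^k,\ \big(f\sign P^n-s_n(\zeta)\big)\Mil^m\Big)\qquad\text{with}\quad s_{n-1}(\zeta)=f\sign P^{n-1}.
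\end{equation}
Here $\zeta$ runs over the stably fiber homotopically trivial classes, and $f$ is an integer, required to be zero unless $k\equiv3\pmod 4$. By the Adams conjecture, this group can be computed from the Adams operations on $KO^*(P^n)$.

Our main theorem is the following.

\begin{thmx}\label{thm:B}
Let $\Sigma_0\in\Theta_k$ and $\Sigma\in\Theta_m$, and put $\alpha=\cP(\Sigma_0)$ and $\beta=\cP(\Sigma)$.
\begin{enumerate}
\item If $(\Sigma_0,\Sigma)\in\cA_{k,n}$, then $(\alpha,\beta)$ is a weak Mahowald pair which desuspends.
\item If $k$ is even, the converse of \textup{(1)} holds. If $k$ and $n$ are odd, it holds after adding suitable $bP$-spheres to $\Sigma_0$ and $\Sigma$.
\item Suppose that $\Sigma_0$ and $\Sigma$ have odd order. Write $\Sigma_0=\Sigma_\alpha\#\Sigma_0'$ and $\Sigma=\Sigma_\beta\#\Sigma'$. Then $(\Sigma_0,\Sigma)\in\cA_{k,n}$ if and only if $(\alpha,\beta)$ is a Mahowald pair which desuspends and $(\Sigma_0',\Sigma')\in\cB_{k,n}$.
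\end{enumerate}
\end{thmx}

Together with Theorem~\ref{thm:A}, this gives a purely stable criterion with no undetermined summand.

\begin{corollary}\label{cor:stable}
Suppose that $(\alpha,\beta)$ has odd order and that \eqref{eq:range} holds for the primes dividing this order. Then $\Sigma_\beta$ has a semifree $G$-action with fixed set $\Sigma_\alpha$ if and only if $(\alpha,\beta)$ is a Mahowald pair. If $G=U(1)$, $k$ is even and $k<2n$, the same criterion holds for all pairs of homotopy spheres.
\end{corollary}

The first $p$-primary element of the cokernel of $J$ shows that \eqref{eq:range} is sharp.

\begin{thmx}\label{thm:C}
Let $p$ be odd, let $k=2p^2-2p-2$, and let $\beta_1\in\pi_k^s$ be a generator of the $p$-primary component. Suppose $dn<k$. Then the $\K$-Mahowald filtration of $\beta_1$ exceeds $dn$. Moreover:
\begin{enumerate}
\item If $dn\ge2p$, the standard sphere $S^m$ has a semifree $G$-action with fixed set $\Sigma_{\beta_1}$.
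\item If $dn<2p$, no smooth $G$-action on a homotopy $m$-sphere, semifree or not, has fixed set $\Sigma_{\beta_1}$.
\end{enumerate}
\end{thmx}

For this $k$, the inequality \eqref{eq:range} is equivalent to $dn\ge2p$. Taking $p$ large in (2) gives a counterexample to \cite[Thm.~B]{BQ23} for each $n$. The proof given there applies Kreck's surgery theorems to maps which are only $d(n-1)$-connected, and this falls below the middle dimension when $k$ is large. It also takes the simply connected surgery obstruction to be zero, which is automatic only for even $k$.

\subsection{Earlier work}

The surgery-theoretic study of semifree actions is due to Browder and Petrie \cite{Bro68,BP71}. Schultz \cite{Sch75,Sch81} introduced the equivariant knot invariant, related it to the smooth structure of the ambient sphere, and reduced questions about semifree circle actions to homotopy theory; see also Joseph \cite{Jos81}. Section~\ref{sec:normal} follows Schultz's method, which is modeled on Levine's classification of knots \cite{Lev65}, and Theorem~\ref{thm:B}(1) is in substance a translation of his necessary condition. The stable description of $\cE$ is due to Becker and Schultz \cite{BS74}. Our additions are the exact comparison with Mahowald invariants, the determination of the $bP$-summands away from $2$, and the range \eqref{eq:range} with its sharpness.

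The closest recent work is that of Kuhn, Quigley and Wang \cite{KQW26}, who prove obstruction and realization theorems for $C_p$ with $p$ odd. Their realization theorem, like Stolz's, assumes that the fixed set has dimension less than half that of the sphere. By comparison, \eqref{eq:range} allows the ratio $k/m$ to approach $(p-1)/p$, and Theorem~\ref{thm:B} makes no such assumption.

\subsection{What remains open}

One would like to know all of $\cA_{k,n}$. Theorem~\ref{thm:B} falls short of this for the $2$-primary component when $k$ is odd. There we do not determine the $bP$-summands. If moreover $n$ is even, a surgery obstruction remains, which we can remove only in the situation of Remark~\ref{rmk:two}. We also do not claim that \eqref{eq:range} is sharp at $p=2$.

\begin{problem}
Determine the $2$-primary component of $\cA_{k,n}$ for odd $k$.
\end{problem}

\subsection{Linear outline}

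In Section~\ref{sec:stunted} we relate Mahowald invariants to the spaces $\cE_n$ and prove Theorem~\ref{thm:A}. In Section~\ref{sec:normal} we interpret \eqref{eq:pair} in terms of normal invariants. We prove Theorem~\ref{thm:B} in Section~\ref{sec:main} and Theorem~\ref{thm:C} in Section~\ref{sec:applications}.

\subsection{Conventions}
\begin{enumerate}
\item We work integrally unless a prime is named. The group $\pi^{-k}(P^n)=[S^k\wedge P^n_+,SF]$ is unreduced stable cohomotopy, where $SF$ is the space of stable self-maps of the sphere of degree one. We regard $\coker J_j$ as a subgroup of $\pi_j(F/O)$.
\item We put $W=\K^n$, $\cK_{k,n}=\pi_k(\cE_n,\cU_n)$ and $\cK_k=\pi_k(\cE,\cU)$.
\item We orient $\K$, and orient $P^j$ by its affine chart $\K^j$. In a pair $(\Sigma_0,\Sigma)\in\cA_{k,n}$, the orientation of $\Sigma$ is that of $\Sigma_0$ followed by that of its normal $\K$-bundle.
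\item We use simply connected surgery as in \cite{Bro72}. The groups $L_j(\Z)$ are $\Z,0,\Z/2,0$ for $j\equiv0,1,2,3\pmod4$.
\end{enumerate}

\section{Stunted projective spectra and equivariant function spaces}\label{sec:stunted}

\subsection{Mahowald invariants}

Let $\gamma$ and $\g$ be the vector bundles over $BG=P^\infty$ associated with $\K$ and with the adjoint representation. Let $T_n$ be the suspension of the Thom spectrum of $\g-(n+1)\gamma$. Since $TP^n\oplus\g\oplus\R\cong(n+1)\gamma$, Atiyah duality identifies the $0$-skeleton of $T_n$ with the dual of $P^n_+$. We obtain a cofiber sequence
\begin{equation}\label{eq:cofiber}
BG^{\g}\xrightarrow{\ N\ }D(P^n_+)\longrightarrow T_n .
\end{equation}
On homotopy groups, $N$ is the composite
\[
\pi_k^s(BG^\g)=\pi_k^G(EG_+)\longrightarrow\pi_k^G(S^0)\longrightarrow\pi_G^{-k}(S(\K^{n+1}))=\pi^{-k}(P^n).
\]
Its restriction to a point of $P^n$ is the $G$-transfer.

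The unit of $D(P^n_+)$ gives a map $S^0\to T_n$, and the bottom cell $S^{-dn}\to T_n$ is dual to $c$. The \emph{$\K$-Mahowald filtration} of $\alpha\in\pi_k^s$ is the least $dn$ for which $\alpha$ has nonzero image in $\pi_kT_n$. For this $n$, the coset $M_\K(\alpha)$ consists of the classes $\beta$ on the bottom cell with the same image. By \eqref{eq:cofiber}, the hypothesis of Botvinnik and Quigley implies that $\alpha+N\omega=c^*\beta$ for some $\omega\in\pi_k^s(BG^\g)$.

\begin{remark}
For $\K=\C$ we have $T_n=\Sigma^2\C P^\infty_{-n-1}$, and this is Ravenel's invariant \cite{Rav84}. For $\K=\HH$, the spectra in \cite{BQ23} are written without the summand $\g$. We keep it, since duality requires it.
\end{remark}

\subsection{Equivariant function spaces}

For a family $\omega$ of $G$-maps of a unit sphere $S(E)$, let $\hat\omega$ be the family of proper maps of $E$ obtained by radial extension.

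\begin{proposition}[{cf.\ \cite{BS74}}]\label{prop:BS}
There is an isomorphism $\pi_k\cE\cong\pi_k^s(BG^\g)$ under which $1+N\omega$ is represented by $\hat\omega$, regarded as a fiberwise self-map of the vector bundle over $S^k\times P^n$ associated with $E$.
\end{proposition}

\begin{proof}
Let $E=\K^l$. The space $\cE_l$ is the space of sections of a bundle over $P^{l-1}$ with fiber $S(E)$; in particular it is connected. Taking the difference with the identity section and stabilizing fiberwise gives a map
\[
\pi_k\cE_l\longrightarrow[S^k\wedge S(E)_+,S^{E-1}]^G\cong\pi_k^G(S(E)_+)=\pi_k^s\big((P^{l-1})^\g\big).
\]
By the Freudenthal theorem it is an isomorphism for large $l$. The middle isomorphism is Atiyah duality, under which the map $S^E\to\Sigma S(E)_+$ corresponds to $S(E)_+\to S^0$. So, with a suitable choice of sign, $\omega$ maps to $\hat\omega-1\in\pi_k^G(S^0)$. Restricting to $S(\K^{n+1})$ gives the claim.
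\end{proof}

In this description, the collapse onto the top cell of $(P^{l-1})^\g$ corresponds to evaluation at a point, $\cE_l\to S(\K^l)$. Note also that $N$ carries $\pi_k\cU$ into the image of $J$, because a family of linear maps induces an automorphism of a vector bundle.

\begin{lemma}\label{lem:linear}
For $j\ge1$, the map $\pi_j\cU\to\pi_j\cE$ is injective and $\cK_j$ is finite. The map $\pi_j\cE\to\cK_j$ is onto, and it is an isomorphism on the subgroups of elements of odd order.
\end{lemma}

\begin{proof}
The groups $\pi_j\cU$ and $\pi_j\cE$ are finite unless $j=dr+d-1$ for some $r$, and then both have rank one. In that case, the Hurewicz image in $H_j(BG^\g)=\Z$ of the generator of $\pi_j\cU=\pi_j\cU_{r+1}$ is its degree under $\cU_{r+1}\to S^j$. Up to sign this is $r!$ for $\K=\C$, and $(2r+1)!$ or $2(2r+1)!$ for $\K=\HH$ \cite{MT91}.

On the other hand, $BG^\g$ carries a $K$-theory class whose Chern character is the Thom class times $e^x$ if $\K=\C$, and times $\sinh(x)/x$ if $\K=\HH$. Here $x$, respectively $x^2$, generates $H^d(BG)$. So every spherical homology class is divisible by $r!$, respectively $(2r+1)!$. Hence $\pi_j\cU$ injects, and after inverting $2$ it is a complement to the torsion of $\pi_j\cE$.

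The only other nonzero groups are $\pi_jSp=\Z/2$ for $j\equiv4,5\pmod 8$. Let $u$ be the generator. By Bott periodicity, the component of $Nu$ on the top cell of $\HH P^1$ is the image under $J$ of the nonzero element of $\pi_{j+4}SO=\Z/2$. This is nonzero by \cite{Ada66}. The remaining assertions follow from the exact sequence of the pair $(\cE,\cU)$.
\end{proof}

\subsection{Desuspension}

\begin{proposition}\label{prop:range}
The group $\cK_{k,n}$ is finite. If $k\le(p-1)dn+d-3$, then $\cK_{k,n}\to\cK_k$ is onto on $p$-primary components.
\end{proposition}

\begin{proof}
Evaluation at the last basis vector gives fibrations of $\cE_{n+1}$ and $\cU_{n+1}$ over $S(W\oplus\K)$. Let $\cE'$ be the fiber of the first; the fiber of the second is $\cU_n$. Then $\cK_{k,n+1}=\pi_k(\cE',\cU_n)$, so it is enough to study the pair $(\cE',\cE_n)$.

An element of $\cE'$ is a $G$-map of the join $S(W)*S(\K)$ which is the identity on $S(\K)$. Equivalently, it is a $G$-map from $S(W)$ to the space of maps $D(\K)\to S(W\oplus\K)$ that are standard on the boundary. So $\cE'$ is the space of sections of a bundle over $P^{n-1}$ with fiber $\Omega^dS^{dn+d-1}$. The inclusion $\cE_n\to\cE'$ is induced by a fiberwise map which is the iterated suspension $S^{dn-1}\to\Omega^dS^{dn+d-1}$ on each fiber.

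The relative homotopy groups of the double suspension $S^{2l-1}\to\Omega^2S^{2l+1}$ are finite, and have no $p$-torsion in degrees at most $2pl-3$ \cite{Tod62}. Since $P^{n-1}$ has dimension $d(n-1)$, induction over its cells shows that $\pi_i(\cE',\cE_n)$ is finite, and has no $p$-torsion for
\[
i\le pdn-3-d(n-1)=(p-1)dn+d-3 .
\]
This bound increases to infinity with $n$. Both claims now follow from the exact sequences of the triples $(\cE',\cE_n,\cU_n)$ and Lemma~\ref{lem:linear}.
\end{proof}

\subsection{Removing the image of $J$}

For $p$ odd, let $e$ be the map on stable cohomotopy induced by $S^0\to L_{K(1)}S^0$. We use two consequences of Sullivan's splitting $SF_{(p)}\simeq J_p\times\operatorname{cok}J_p$; see \cite[Ch.~5]{MM79} and \cite{May77}. The $J$-homomorphism factors through $J_p$, and $e$ maps $\pi_*J_p$ isomorphically onto $\pi_*L_{K(1)}S^0$ in positive degrees. Consequently:
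\begin{itemize}
\item $e$ is injective on the $p$-primary part of the image of $J$ in $\pi^{-k}(P^n)$;
\item each class of odd order in $\coker J_j$ has a unique representative of odd order which is killed by $e$ at every odd prime. We call it the \emph{canonical representative}.
\end{itemize}

\begin{proposition}\label{prop:strict}
Let $\alpha$ and $\beta$ be canonical representatives, and let $\omega\in\pi_k\cE$ have odd order. If \eqref{eq:pair} holds modulo the image of $J$, then it holds.
\end{proposition}

\begin{proof}
The element $y=\alpha+N\omega-c^*\beta$ has odd order and lies in the image of $J$. If $k$ is even, then $KO^{-k-1}(P^n)$ is a $2$-group, so $y=0$.

Suppose that $k$ is odd, and fix an odd prime $p$. The class $\omega$ comes from a torsion class on a finite skeleton $A$ of $BG^\g$, and $A$ has only odd-dimensional cells. The spectrum $L_{K(1)}A$ is the fiber of a self-map of $K_p^\wedge\wedge A$, whose homotopy is torsion-free and concentrated in odd degrees. So $\pi_kL_{K(1)}A$ is torsion-free, and $\omega$ maps to zero there. As $N$ is a map of spectra, $e(N\omega)=0$. Hence $e(y)=0$ at every odd prime, and $y=0$.
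\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We may multiply \eqref{eq:pair} by any integer congruent to $1$ modulo the order of the pair. We can therefore assume that every prime dividing the order of the image of $\omega$ in $\cK_k$ also divides the order of the pair. Part (2) now follows from Proposition~\ref{prop:range}.

The weak relation depends only on the image of $\omega$ in $\cK_k$ and on the classes of $\alpha$ and $\beta$ in $\coker J$. So for a pair of odd order, Lemma~\ref{lem:linear} lets us take $\omega$ of odd order, and Proposition~\ref{prop:strict} proves (1).

Finally let $\K=\C$ and let $k$ be even. The space $\C P^{2l}$ is stably built from copies of the cofiber of $\eta$, so its reduced $KO$-cohomology vanishes in odd degrees. Hence $KO^{-k-1}(\C P^n)$ is generated by classes pulled back from a point and from the top cell. Their images under $J$ can be absorbed into $\alpha$ and $\beta$.
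\end{proof}

\section{Mahowald pairs and normal invariants}\label{sec:normal}

Put $X^j=D^{k+1}\times P^j$ and $Y^j=\partial X^j=S^k\times P^j$. We also write $c$ for the collapse $Y^n\to S^m$. The normal invariant of a normal map is denoted by $\nu$. For a homotopy sphere mapping to the standard one with degree one, it equals $\cP$.

\subsection{Knots}

By clutching, an element $\kappa\in\cK_{k,n}$ is represented by a $\K$-bundle $\xi$ of rank $n$ over $S^k$ together with a smooth $G$-map $t\colon S(\xi)\to S(W)$, both standard near the base point $\infty$. We call $(\xi,t)$ a \emph{knot}. By Lemma~\ref{lem:linear} there is a stable trivialization $\tau\colon\xi\oplus\K^l\cong W\oplus\K^l$. The triple $(\xi,t,\tau)$ determines an element $\omega\in\pi_k\cE$. Every $\omega$ with the same image in $\cK_k$ as $\kappa$ arises from some $\tau$.

\begin{construction}\label{con:h}
Let $\Sigma_0\in\Theta_k$. Choose a degree one map $\Sigma_0\to S^k$ which is a diffeomorphism over a neighborhood of $\infty$, and pull $\xi$ back to $\Sigma_0$. Let $\hat t\colon\xi\to W$ be the radial extension of $t$. Away from $\infty$, reparametrize the radius near the zero section so that $\hat t$ is smooth. Identify $P(\xi\oplus\K)$ with the quotient by $G$ of $\{(v,z):|\hat t(v)|^2+|z|^2=1\}$. The map $(v,z)\mapsto(\hat t(v),z)$ induces a homotopy equivalence
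\[
h\colon P(\xi\oplus\K)\longrightarrow Y^n .
\]
It is transverse to $Y^{n-1}$, and it restricts to a homotopy equivalence $h_0\colon P(\xi)\to Y^{n-1}$.
\end{construction}

\begin{lemma}\label{lem:normal}
Let $\alpha\in\pi_k^s$ be the class of a framing of $\Sigma_0$. Then $h$ is obtained by transversality from a map $Y^n\to SF$ which represents $\alpha+N\omega$. In particular, $\nu(h)$ is the image of $\alpha+N\omega$ in $[Y^n,F/O]$.
\end{lemma}

\begin{proof}
By the Pontryagin--Thom construction, the framed manifold $\Sigma_0$ is the transverse zero set in $S^k\times\R^a$ of a family of proper maps $\phi_x\colon\R^a\to\R^a$, $x\in S^k$, representing $1+\alpha$. Put $\hat\omega_x=(\hat t_x\oplus\mathrm{id})\tau_x^{-1}$ and $E=\R^a\oplus(W\oplus\K^l)$. For $(x,(w,z))\in S^k\times S(W\oplus\K)$, consider the proper map
\[
E\longrightarrow E,\qquad (y,u)\longmapsto\big(\phi_x(y),\ \hat\omega_x(u)-(w,0)\big).
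\]
This family is equivariant, so it descends to a fiberwise self-map of a vector bundle over $Y^n$. Scaling the term $(w,0)$ to zero shows that its class is $(1+\alpha)(1+N\omega)$, by Proposition~\ref{prop:BS}. Products vanish on $S^k\wedge P^n_+$, so this is $1+\alpha+N\omega$.

The zero set is given by $(x,y)\in\Sigma_0$ and $\tau_x^{-1}u=(v,0)$ with $\hat t_x(v)=w$. Its quotient by $G$ is $P(\xi\oplus\K)$, which projects to $Y^n$ by $h$. The zero set is transverse. Indeed, if $z\ne0$, then $w$ can be varied in every direction. If $z=0$, then $w$ can be varied tangentially to $S(W)$, and $v$ radially.
\end{proof}

\subsection{Fillings}

\begin{definition}
A \emph{filling} of $(\Sigma_0,\xi,t)$ is a degree one normal map $g\colon X'\to X^{n-1}$ whose boundary is $h_0$. Let $\widetilde X'$ be the pullback along $g$ of the principal bundle $D^{k+1}\times S(W)\to X^{n-1}$, and put
\[
M(g)=D(\xi)\cup_{S(\xi)}\widetilde X' .
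\]
This is a closed semifree $G$-manifold with fixed set $\Sigma_0$. It has a degree one normal map to $S^m=\partial(D^{k+1}\times D(W))$, whose normal invariant we denote by $b(g)\in\pi_m(F/O)$. We write $\theta(g)\in L_{m-d+1}(\Z)$ for the surgery obstruction of $g$ relative to the boundary.
\end{definition}

If $\theta(g)=0$, then surgery on the interior of $X'$ makes $g$ a homotopy equivalence and does not change $b(g)$. The map $M(g)\to S^m$ is then a homotopy equivalence on $D(\xi)$, on $\widetilde X'$ and on their intersection. Hence $M(g)$ is a homotopy sphere, with $\cP(M(g))=b(g)$.

Fillings can be taken to be standard near $\infty\times P^{n-1}$, and can be added by gluing there. This adds the knots, forms the connected sums of the fixed spheres and of the manifolds $M(g)$, and adds the invariants $b$ and $\theta$.

\begin{lemma}\label{lem:filling}
Let $b\in\pi_m(F/O)$. There is a filling with $b(g)=b$ if and only if $\nu(h)=c^*b$.
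\end{lemma}

\begin{proof}
The space $X^n$ is obtained from $Y^n\cup X^{n-1}$ by attaching the cell $D^{k+1}\times D(W)$. By relative transversality, fillings up to normal bordism correspond to extensions over $Y^n\cup X^{n-1}$ of the map $Y^n\to F/O$ classifying $h$. The normal map $M(g)\to S^m$ is the pullback of $P(\xi\oplus\K)\cup X'\to Y^n\cup X^{n-1}$ along the attaching map. So $b(g)$ is the composite of the extension with the attaching map.

Now $Y^n\cup X^{n-1}$ is a deformation retract of $X^n$ minus an interior point, which is homotopy equivalent to $X^n\vee S^m$. Under this equivalence, the attaching map is the inclusion of $S^m$, and $Y^n$ maps in by pinching off its top cell. So an extension with value $b$ exists if and only if $\nu(h)-c^*b$ is pulled back from $P^n$. Both $\nu(h)$ and $c^*b$ vanish on $\infty\times P^n$, so this means $\nu(h)=c^*b$.
\end{proof}

\begin{lemma}\label{lem:action}
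Every semifree action on a homotopy sphere $\Sigma$ with fixed set $\Sigma_0$ has the form $M(g)$, for some knot and some filling $g$ which is a homotopy equivalence.
\end{lemma}

\begin{proof}
Let $\xi$ be the normal bundle of $\Sigma_0$, and let $C$ be the complement of an open invariant tubular neighborhood. By Alexander duality, the inclusion of a fiber $S(W)\to C$ is a homology equivalence. It is also a homotopy equivalence. If $dn\ge4$, this is because $C$ is simply connected. If $dn=2$, it is because $C/G\cong\Sigma/G$ is simply connected and, by the Gysin sequence, acyclic.

Since $G$ acts freely on $C$, there is an equivariant retraction $t\colon C\to S(W)$. Its restriction to $S(\xi)$ defines a knot. Extend the map $P(\xi)\to\Sigma_0\to S^k$ to a map $C/G\to D^{k+1}$. Together with $t/G$, this gives the required homotopy equivalence $C/G\to X^{n-1}$.
\end{proof}

\section{The main theorem}\label{sec:main}

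\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(1)} and \textup{(2)}]
The kernel of $\pi^{-k}(P^n)\to[Y^n,F/O]$ is the image of $J$. So by Lemmas~\ref{lem:normal} and~\ref{lem:filling}, $(\alpha,\beta)$ is a weak Mahowald pair which desuspends if and only if some knot over $\Sigma_0$ has a filling with $b(g)=\beta$. Part (1) follows from Lemma~\ref{lem:action}.

Conversely, let $g$ be such a filling. If $k$ is even, then $m-d+1$ is odd and $\theta(g)=0$. We obtain an action on a homotopy sphere with invariant $\beta$. This sphere is $\Sigma$, because $bP_{m+1}=0$.

Suppose that $k$ and $n$ are odd. Let $B$ be a parallelizable $(k+1)$-manifold bounded by a homotopy sphere. Then $B\times P^{n-1}\to X^{n-1}$ is a filling of the trivial knot over $\partial B$. Its invariant $b$ is zero, since the associated manifold bounds $B\times D(W)$. The manifold $P^{n-1}$ has signature one and odd Euler characteristic. By the product formula, we can therefore choose $B$ so that this filling has obstruction $-\theta(g)$. Adding it to $g$ gives a filling with $\theta=0$ and $b=\beta$, with fixed set $\Sigma_0\#\partial B$.
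\end{proof}

\subsection{The spheres $\Sigma_\alpha$}\label{ss:odd}

Let $\Theta_j^{\fr}\cong\pi_j(PL)$ be the group of framed homotopy $j$-spheres up to framed $h$-cobordism. At odd primes we have $SPL\simeq SO\times\operatorname{cok}J_p$, compatibly with the splitting of $SF$; see \cite{Bru68} and \cite[Ch.~5]{MM79}. Thus the elements of odd order in $\Theta_j^{\fr}$ map bijectively onto the canonical representatives in $\pi_j^s$. For $\alpha\in\coker J_j$ of odd order, $\Sigma_\alpha$ denotes the underlying sphere of the corresponding element of odd order in $\Theta_j^{\fr}$.

\begin{proposition}\label{prop:exact}
Let $\alpha\in\coker J_k$, $\beta\in\coker J_m$ and $\kappa\in\cK_{k,n}$ have odd order. Suppose that \eqref{eq:pair} holds modulo the image of $J$ for some $\omega$ with the same image in $\cK_k$ as $\kappa$. Then $\Sigma_\beta$ has a semifree action with fixed set $\Sigma_\alpha$ and knot $\kappa$.
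\end{proposition}

\begin{proof}
For even $k$ this was shown above, so let $k$ be odd. Take canonical representatives for $\alpha$ and $\beta$, and give $\Sigma_0=\Sigma_\alpha$ its framing of odd order. By Lemma~\ref{lem:linear} we may take $\omega$ of odd order. Then \eqref{eq:pair} holds exactly, by Proposition~\ref{prop:strict}. Choose a triple $(\xi,t,\tau)$ representing $\kappa$ and $\omega$. It has finite order up to concordance, because the triples with trivial $\kappa$ and $\omega$ come from the finite group $\cK_{k+1}$.

Lemma~\ref{lem:normal} gives a map $Y^n\to SF$. The proof of Lemma~\ref{lem:filling}, with $SF$ in place of $F/O$, extends it over $Y^n\cup X^{n-1}$ so that its composite with the attaching map is $\beta$. Call the framed sphere, the triple and the extension together a \emph{framed filling}. By transversality it gives a filling $g$ and a framing of $M(g)$ representing $\beta$. Surgeries on $X'$ change $M(g)$ by framed bordisms.

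A \emph{concordance} of framed fillings is the same structure over $S^k\times I$, with a framed $h$-cobordism in place of $\Sigma_0$. It gives a normal bordism over $X^{n-1}\times I$ which is a homotopy equivalence over $Y^{n-1}\times I$. In particular, concordant framed fillings have the same obstruction $\theta$.

We claim that $g$ has finite order up to concordance. In a suitable multiple of $g$, both the framed sphere and the triple are concordant to the trivial ones. By homotopy extension, this multiple is concordant to a framed filling of the trivial data. That filling is given by an element of the finite group $[X^{n-1}/Y^{n-1},SF]$, and the claim follows.

Replace $g$ by its component of odd order, which is a multiple of $g$. This does not change the framed sphere $\Sigma_0$, the knot $\kappa$ or the class $\beta$, since they all have odd order. Now $rg$ is concordant to the trivial framed filling for some odd $r$. Since $L_*(\Z)$ has no odd torsion, $\theta(g)=0$. After surgery, $M(g)$ is a framed homotopy sphere representing $\beta$.

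It remains to identify this sphere. The concordance and the traces of the surgeries give a normal bordism over $X^{n-1}\times I$ from $rg$ to the identity. It is a homotopy equivalence on its whole boundary, and its dimension $m-d+2$ is odd. So surgery on its interior makes it a homotopy equivalence. Take its principal $G$-bundle and glue in the disk bundle over the $h$-cobordism of fixed sets. The result is a framed $h$-cobordism from the $r$-fold connected sum of $M(g)$ to the standard framed sphere. Thus $M(g)$ has odd order in $\Theta_m^{\fr}$, and $M(g)=\Sigma_\beta$.
\end{proof}

\begin{remark}\label{rmk:two}
Part of this argument applies at the prime $2$. Let $k$ be odd and $n$ even, with $m-d+1$ divisible by $4$. Suppose that \eqref{eq:pair} holds for the class $\alpha$ of a framing of $\Sigma_0$, with an $\omega$ of finite order whose image in $\cK_k$ comes from $\cK_{k,n}$. As above we obtain a framed filling $g$. A multiple of $\Sigma_0$ bounds a framed manifold $B$. Subtracting $B\times P^{n-1}$, which has signature zero, from the same multiple of $g$ leaves a framed filling of finite order. Hence $\theta(g)=0$, and $\Sigma_0$ is the fixed set of a semifree action on a homotopy sphere representing $\beta$.
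\end{remark}

\subsection{The $bP$-summands}

\begin{proposition}\label{prop:bP}
The groups $\cA_{k,n}\cap(bP_{k+1}\times bP_{m+1})$ and $\cB_{k,n}$ have the same elements of odd order.
\end{proposition}

\begin{proof}
Both groups are trivial for even $k$, so let $k$ be odd. Consider the trivial knot over $\Sigma_0=\partial B$. Here $B$ is parallelizable of signature $8f$ if $k\equiv3\pmod4$; otherwise $B$ is a disk and $f=0$. Then $h$ is the map $\Sigma_0\times P^n\to Y^n$.

Let $Z\to X^n$ be any normal map extending $h$. Gluing $B\times P^n$ to $-Z$ gives a closed normal map to $S^{k+1}\times P^n$. Its normal invariant is trivial on one hemisphere, so it lies in $[S^{k+1}\wedge P^n_+,F/O]$. By relative transversality, every element of this group arises from some $Z$. The difference of stable tangent bundles is a fiber homotopically trivial class $\zeta$, and every such class occurs.

Make $Z$ transverse to $X^{n-1}$. The preimage is a filling $g\colon X'\to X^{n-1}$. The signature theorem and Novikov additivity give
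\begin{equation}\label{eq:signatures}
s_{n-1}(\zeta)=f\sign P^{n-1}-\tfrac18\sign X',\qquad s_n(\zeta)=f\sign P^n-\tfrac18\sign Z .
\end{equation}
Suppose that $g$ is a homotopy equivalence, so that $\sign X'=0$. Then $Z$ is the union of two pieces along $M(g)$. One maps by a homotopy equivalence to a regular neighborhood of $Y^n\cup X^{n-1}$. The other, $Z_0$, maps to the remaining cell and so is parallelizable. Hence $M(g)=\partial Z_0$ and $\sign Z_0=\sign Z$. By \eqref{eq:signatures}, $(\Sigma_0,M(g))$ is the pair \eqref{eq:B}, up to a Kervaire sphere in the second coordinate.

Now let $(f,\zeta)$ satisfy the condition in \eqref{eq:B}, and choose a corresponding $Z$. By \eqref{eq:signatures}, $\theta(g)$ is zero or has order two. After doubling, we can make $g$ a homotopy equivalence by surgery, and the normal bordism extends to one of $Z$ relative to its boundary. Doubling again removes a possible Kervaire sphere. So $4\cB_{k,n}\subseteq\cA_{k,n}$, which gives one inclusion.

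For the other, consider an action whose two spheres lie in $bP$ and have odd order. Passing to a multiple, we may assume that its knot $\kappa$ has odd order. By Lemmas~\ref{lem:normal} and~\ref{lem:filling}, Proposition~\ref{prop:exact} applies with $\alpha=\beta=0$. It gives an action with knot $\kappa$ on the standard sphere, with standard fixed set. Adding copies of it, we may assume that $\kappa=0$ without changing the two spheres. The action is then $M(g)$ for a filling $g$ of the trivial knot which is a homotopy equivalence. As $b(g)=0$, the normal map over $Y^n\cup X^{n-1}$ extends over the last cell. So $g$ comes from some $Z$, and the pair of spheres has the form \eqref{eq:B}. No Kervaire sphere appears, because the pair has odd order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(3)}]
Suppose that $(\alpha,\beta)$ is a weak Mahowald pair of odd order which desuspends. Passing to a multiple, we can take the knot to have odd order. Proposition~\ref{prop:exact} then gives $(\Sigma_\alpha,\Sigma_\beta)\in\cA_{k,n}$. Since $\cA_{k,n}$ is a group, it contains $(\Sigma_0,\Sigma)$ exactly when it contains $(\Sigma_0',\Sigma')$. The result now follows from Theorem~\ref{thm:B}(1), Theorem~\ref{thm:A}(1) and Proposition~\ref{prop:bP}.
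\end{proof}

\section{Applications}\label{sec:applications}

In this section $p$ is odd and $k=2p^2-2p-2$. We use the following classical facts about $p$-primary homotopy groups; see \cite[Ch.~XIII]{Tod62} and \cite[Ch.~1]{Rav86}.
\begin{enumerate}
\item[(a)] The only nonzero stable stem of even degree strictly between $0$ and $2k$ is $\pi_k^s=\Z/p\{\beta_1\}$.
\item[(b)] If $j$ is even and $0<j<k$, then $\pi_{2i-1+j}(S^{2i-1})$ has no $p$-torsion unless $j\equiv-2\pmod{2p-2}$.
\item[(c)] The sphere of origin of $\beta_1$ is $S^{2p-1}$.
\end{enumerate}

\subsection{The Mahowald filtration of $\beta_1$}

\begin{proposition}\label{prop:beta}
If $dn<k$, then $\beta_1+N\omega=0$ in $\pi^{-k}(P^n)$ for some $\omega\in\pi_k\cE$.
\end{proposition}

\begin{proof}
Localize at $p$. By (a), restriction to a point is injective on $\pi^{-k}(P^n)$. So it suffices to show that $\beta_1$ is in the image of the $G$-transfer. This is well known, and we include an argument.

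Let $G=U(1)$. The dual of the cofiber sequence $(G/C_p)_+\to S^0\to S^{\C^{\otimes p}}$ gives a cofiber sequence
\[
\Sigma BG_+\longrightarrow (BC_p)_+\longrightarrow BG^{\,2-\gamma^{\otimes p}} ,
\]
in which the first map is the transfer and the second has degree one on the bottom cell. By the Kahn--Priddy theorem \cite{KP78}, $\beta_1$ is the transfer of a class $\omega_1$ in the finite group $\pi_k^s((BC_p)_+)$. The third spectrum has only even cells, so by (a) the torsion in its $k$-th homotopy group is generated by $\beta_1$ on the bottom cell. Subtract from $\omega_1$ a suitable multiple of $\beta_1$ on the bottom cell. This does not change its transfer, since $p\beta_1=0$. The resulting class lifts to $\Sigma BG_+$.

For $G=Sp(1)$, use the Becker--Gottlieb transfer $\pi_k^{U(1)}(EG_+)\to\pi_k^G(EG_+)$. It multiplies the underlying class in $\pi_k^s$ by $\chi(G/U(1))=2$, which is a unit at $p$.
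\end{proof}

\subsection{Consequences for transformation groups}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Proposition~\ref{prop:beta} and \eqref{eq:cofiber}, $\beta_1$ maps to zero in $\pi_kT_n$. So its filtration exceeds $dn$, and $(\beta_1,0)$ is a Mahowald pair. If $dn\ge2p$, then \eqref{eq:range} holds, and Corollary~\ref{cor:stable} gives (1).

For (2), suppose that $\Sigma_{\beta_1}$ is the fixed set of a smooth $G$-action on a homotopy sphere $\Sigma$, with normal bundle $\xi$ of real rank $dn\le2p-2$. We claim that $\xi$ has finite order prime to $p$ in $\pi_kBO(dn)$.

Let $H$ be a product of connected classical groups, whose rational cohomology has generators in degrees $2i-1$ with $i\le p-2$. Then $H$ is $p$-locally a product of the corresponding spheres \cite{Ser53}. For such $i$ we have $k-2i\not\equiv-2\pmod{2p-2}$. By (b), $\pi_{k-1}H$ is therefore finite of order prime to $p$. It suffices to reduce the structure group of $\xi$ to such an $H$.

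Suppose first that $U(1)\subseteq G$ fixes no nonzero normal vector; this is always so if $G=U(1)$. Then $\xi$ is a complex bundle of rank at most $p-1$. If the rank is less than $p-1$, we are done. If it equals $p-1$, the codimension is at least four, so the complement of the fixed set is homotopy equivalent to a fiber of $S(\xi)$. Thus $S(\xi)$ is fiber homotopically trivial and has a section. The structure group then reduces to $U(p-2)$.

Otherwise $G=Sp(1)$, and the normal representation has an irreducible summand of real type, of dimension at least three. The structure group reduces to the identity component of the centralizer of this representation. This is a product of groups $SO(r)$ with $3r\le2p-2$ and $Sp(s)$ with $4s\le2p-5$, which has the required form. The claim follows.

Take the connected sum of copies of the pair $(\Sigma,\Sigma_{\beta_1})$, their number being the order of $\xi$, and delete a point of the ambient sphere. This embeds a sphere whose invariant is a nonzero multiple of $\beta_1$ in $\R^m$, with trivial normal bundle. By the Pontryagin--Thom construction, $\beta_1$ desuspends $p$-locally to $S^{dn}$. Since $dn\le2p-2$, this contradicts (c).
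\end{proof}

For example, let $p=3$. An exotic $10$-sphere of order three is the fixed set of semifree circle actions on $S^{16}$ and $S^{18}$, and of a semifree $Sp(1)$-action on $S^{18}$. It is not the fixed set of any smooth action of either group on a homotopy sphere of dimension $12$ or $14$.

\end{document}
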